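\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mm}{\mathrm{\underline{Max}\;mult}_X}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Par}[Thm]{\ }
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{Thm}

\begin{document}

\title{Characteristic polynomials, arcs\\ and Hironaka's order function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
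Let $X$ be a $d$-dimensional variety over a perfect field. Bravo, Encinas and
Pascual-Escudero proved that, at a point of maximum multiplicity, Hironaka's
order function in dimension $d$ is the least normalized order of contact of an
arc with the maximum multiplicity locus. We give a short proof, valid in every
characteristic and at closed and non-closed points alike. The theory of
elimination used in the original argument is replaced by one change of
variables in a characteristic polynomial. The resulting lemma is applied twice,
once to the order of contact of an arc and once to its order.
\end{abstract}

\section*{Introduction}

Constructive resolution of singularities selects its centers by means of
invariants that are computed from auxiliary data, such as an embedding, a set of
weighted equations and a projection. The arcs on a variety involve no such
choices, and one would like to recover the invariants from them. Bravo, Encinas
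and Pascual-Escudero did this for the first invariant after the multiplicity, in
characteristic zero in \cite{BEP1} and over any perfect field in \cite{BEP2}.
The purpose of this note is to give a simpler proof of their theorem.

Throughout, $X$ is a variety of dimension $d$ over a perfect field $k$, with
maximum multiplicity $m>1$. We fix a point $\xi$, not necessarily closed, in the
set $\Mm$ of points of multiplicity $m$.

\medskip
\noindent{\bf Nash multiplicity sequences and the order of contact}
\medskip

Let $\varphi:\Spec K[[t]]\to X$ be an arc with center $\xi$, whose generic point
is not in $\Mm$. Blowing up points along the graph of $\varphi$ and recording
the multiplicities gives the \emph{Nash multiplicity sequence}
$m=m_0\geq m_1\geq\cdots$ of Lejeune-Jalabert \cite{LJ} and Hickel
\cite{Hickel}. The first index at which it drops is the integral part of a
rational number $r_{X,\varphi}$, the \emph{order of contact} of $\varphi$ with
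$\Mm$. Let $\nu_t(\varphi)$ be the order in $t$ of
$\varphi(\mathfrak m_\xi)$, and put
\[
\bar r_{X,\varphi}=\frac{r_{X,\varphi}}{\nu_t(\varphi)},\qquad
\Phi_{X,\xi}=\{\bar r_{X,\varphi}\}_\varphi ,
\]
where $\varphi$ ranges over all such arcs, with $K$ any extension of $k$.

\medskip
\noindent{\bf Local presentations and Hironaka's order function}
\medskip

By a theorem of Villamayor \cite{V14}, locally in the \'etale topology $X$ is
finite over a smooth scheme $\Spec S$, and $\Mm$ is described by a differential
Rees algebra $\G\subset S[x_1,\dots,x_e][W]$. Its \emph{elimination algebra} is
$\G\cap S[W]$. The order of the latter at the image of $\xi$ is \emph{Hironaka's
order function in dimension $d$}, written $\ord^{(d)}_\xi(X)$.

\medskip
\noindent{\bf The theorem and the idea of the proof}
\medskip

\noindent{\bf Theorem \ref{main}} (\cite[Theorem 6.1]{BEP2}){\bf .}
\emph{With the notation above,}
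\[
\inf\Phi_{X,\xi}=\min\Phi_{X,\xi}=\ord^{(d)}_\xi(X).
\]

Taylor's formula shows that $r_{X,\varphi}$ is the order of $\G$ along
$\varphi$. The difficulty is to produce enough elements of $\G$ that do not
involve the variables $x_i$. We take the coefficients of characteristic
polynomials over $S$ of elements of $\G$. A characteristic polynomial is not
changed by the substitution $x\mapsto x+W^{-1}T$, and after this substitution it
is computed by a matrix with entries in $\G[W^{-1}]$. So its coefficients lie in
$\G$, with the expected weights (Lemma \ref{key}). By Cayley--Hamilton, $\G$ and
$\G\cap S[W]$ then have the same order along every arc of $X$. The same
statement, for the filtration by order at $\xi$ in place of $\G$, determines the
center and the order of an arc that attains the minimum.

\medskip
\noindent{\bf Relation to earlier work}
\medskip

The plan of comparing $\G$ with its elimination algebra along arcs is that of
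\cite{BEP2}. There the comparison is deduced from a finiteness theorem of Abad,
Bravo and Villamayor \cite[Corollary 7.8]{ABV}, which builds on Villamayor's
universal elimination algebras and their invariant theory \cite{V07}. The arc
attaining the minimum is found by lifting a suitably general thin arc of
$\Spec S$, and its order is controlled by Zariski's multiplicity formula and
reductions of ideals. None of these tools is used in our argument.

Characteristic polynomials, weights and invariance under translation are all
present in \cite[\S\S1, 4]{V07}, and Lemma \ref{key} should be seen as a direct
route to the integrality statements of \cite[Theorem 4.11]{V07} and \cite{ABV}.
What we contribute is its proof, which treats all the variables at once, and its
second application. We have not found these in the literature. That a divisorial
arc attains the minimum is known from \cite{BEP3}, and extensions of the order
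valuation of $S$ are also used in \cite[\S2]{BBE}. Proposition \ref{contact} is
\cite[Proposition 5.9]{BEP2}; we include a proof, by the classical computation
with coefficient ideals.

Apart from textbook algebra, we quote only what is needed for the two sides of
the theorem to be defined. This is the existence of local presentations and the
independence of the two invariants from the choices made.

\medskip
\noindent{\bf Plan of the paper}
\medskip

Section \ref{s:rees} fixes the setting. Section \ref{s:elim} contains the lemma
on characteristic polynomials, and Section \ref{s:arcs} computes the order of
contact. The theorem is proved in Section \ref{s:main}.

\section{Rees algebras and local presentations}\label{s:rees}

\begin{Par}{\bf Rees algebras.}
A \emph{Rees algebra} over a ring $R$ is a graded $R$-subalgebra
$\A=\bigoplus_{l\geq0}I_lW^l$ of $R[W]$. We do not require finite generation
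unless we say so. Suppose that $R$ is regular, and let $\nu_\zeta$ denote the
order in the local ring at $\zeta\in\Spec R$. The \emph{order} and the
\emph{singular locus} of $\A$ are
\[
\ord_\zeta\A=\inf\Big\{\frac{\nu_\zeta(g)}{l}: gW^l\in\A,\ l\geq1\Big\},
\qquad \Sing\A=\{\zeta:\ord_\zeta\A\geq1\}.
\]
The infimum may be taken over any set of homogeneous generators. Likewise, for a
homomorphism $\varphi:R\to K[[t]]$, the image of $\A$ generates a Rees algebra
$\varphi(\A)$ over $K[[t]]$, whose order at the closed point is
\[
\ord_t\varphi(\A)=\inf\Big\{\frac{\nu_t(\varphi(g))}{l}: gW^l\in\A,\ l\geq1\Big\}.
\]
The value $\infty$ is allowed.

The \emph{transform} of $\A$ under a smooth morphism is its pull-back. Under the
blow up of a regular center contained in $\Sing\A$, it is obtained by dividing
the pull-back of $I_l$ by the $l$-th power of the exceptional ideal.

If $R$ is smooth over $k$, then $\A$ is \emph{differential} when
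$\partial(I_l)\subset I_{l-j}$ for every $k$-linear differential operator
$\partial$ of order at most $j$, $j\leq l$. Taking for $\partial$ the identity
gives $I_{l+1}\subset I_l$.
\end{Par}

\begin{Par}\label{setting}{\bf Local presentations.}
Villamayor's theorem \cite[\S7]{V14} provides an \'etale neighborhood of $\xi$,
again written $X=\Spec B$, with the following data.
\begin{enumerate}
\item[(a)] A smooth $k$-domain $S$ of dimension $d$, and a finite extension
$S\subset B=S[\theta_1,\dots,\theta_e]$. Thus $X$ is a reduced closed subscheme
of $V=\Spec R$, where $R=S[x_1,\dots,x_e]$.
\item[(b)] Monic polynomials $f_i\in S[x_i]$ of degrees $b_i\geq1$, with
$f_i(\theta_i)=0$, such that the smallest differential Rees algebra
$\G\subset R[W]$ containing $f_1W^{b_1},\dots,f_eW^{b_e}$ \emph{represents the
multiplicity}. That is, $\Sing\G=\Mm$, and after any sequence of transformations
as above, the singular locus of the transform of $\G$ is the set of $m$-fold
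points of the strict transform of $X$.
\end{enumerate}
The algebra $\G$ is finitely generated. If $\xi$ is not closed, one uses a
neighborhood of a closed point in its closure. We keep this notation from now
on, and write $\eta\in\Spec S$ for the image of $\xi$.
\end{Par}

\begin{Def}\label{def:ord}
The \emph{elimination algebra} of $\G$ is $\G\cap S[W]$, and \emph{Hironaka's
order function in dimension $d$} takes at $\xi$ the value
\[
\ord^{(d)}_\xi(X)=\ord_\eta(\G\cap S[W]).
\]
\end{Def}

This is the definition of \cite[3.6, 3.12, 3.16]{BEP2}, for the presentation
\ref{setting}. Any other presentation and admissible projection give the same
number \cite{V07,BV10,BV14}. The projection $V\to\Spec S$ is admissible because
$\G$ is differential, $\dim\Sing\G<d$, and each $f_i$, having order $b_i$ at
$\xi$, restricts on the fiber to a power $(x_i-\lambda_i)^{b_i}$.

\section{Elimination by characteristic polynomials}\label{s:elim}

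Since the $f_i$ are monic in distinct variables, the ring
$E=R/\langle f_1,\dots,f_e\rangle$ is a free $S$-module of rank
$N=b_1\cdots b_e$.

\begin{Lem}\label{key}
Let $\A$ be a differential Rees algebra over $R$ that contains every
$f_iW^{b_i}$. Let $gW^l\in\A$, and let $Z^N+c_1Z^{N-1}+\dots+c_N\in S[Z]$ be the
characteristic polynomial of multiplication by $g$ on $E$. Then
\[
c_jW^{jl}\in\A\cap S[W]\qquad\text{for } j=1,\dots,N.
\]
\end{Lem}

\begin{proof}
Let $A=\A[W^{-1}]\subset L=R[W,W^{-1}]$. Since the ideals $I_l$ decrease, $A$
agrees with $\A$ in degrees $\geq0$, and with $L$ in degrees $\leq0$. Take
variables $T=(T_1,\dots,T_e)$ and write
$g(x+T)=\sum_\alpha\Delta^\alpha(g)T^\alpha$. The operator $\Delta^\alpha$ has
order at most $|\alpha|$, so
\[
G:=W^l\,g(x+W^{-1}T)=\sum_\alpha\Delta^\alpha(g)\,W^{l-|\alpha|}\,T^\alpha
\ \in\ A[T].
\]
For the same reason $F_i:=W^{b_i}f_i(x_i+W^{-1}T_i)$ lies in $A[T_i]$, and it is
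monic of degree $b_i$. Hence $A[T]/\langle F_1,\dots,F_e\rangle$ is a free
$A$-module, and the characteristic polynomial $\chi$ of multiplication by $G$ on
it lies in $A[Z]$.

We may compute $\chi$ after extending scalars to $L$. Over $L$, the change of
variables $u=x+W^{-1}T$ gives
\[
L[T]/\langle F_1,\dots,F_e\rangle
=L[u]/\langle f_1(u_1),\dots,f_e(u_e)\rangle=L\otimes_SE,
\]
and $G$ becomes $W^l\otimes g$. Therefore $\chi=Z^N+\sum_jc_jW^{jl}Z^{N-j}$, and
so $c_jW^{jl}\in A$.
\end{proof}

\begin{Ex}
For $f=x^2+a_1x+a_2$ in weight $2$ and $g=2x+a_1$ in weight $1$, the
characteristic polynomial is $Z^2-(a_1^2-4a_2)$. The lemma says that the
discriminant lies in $\A$ with weight $2$, as the identity $a_1^2-4a_2=g^2-4f$
confirms.
\end{Ex}

\begin{Cor}\label{compare}
For $\A$ as in Lemma \ref{key} and every arc $\varphi:B\to K[[t]]$,
\[
\ord_t\varphi(\A)=\ord_t\varphi(\A\cap S[W]).
\]
\end{Cor}

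\begin{proof}
Call the right side $s$. The inequality $\ord_t\varphi(\A)\leq s$ is clear. Let
$gW^l\in\A$ with $l\geq1$. As $B$ is a quotient of $E$, the Cayley--Hamilton
theorem gives
\[
\varphi(g)^N=-\sum_{j=1}^N\varphi(c_j)\,\varphi(g)^{N-j},
\]
and $\nu_t(\varphi(c_j))\geq jls$ by the lemma. If $\nu_t(\varphi(g))<ls$, every
term on the right would have larger order than the left side. Hence
$\nu_t(\varphi(g))\geq ls$.
\end{proof}

\section{Arcs and the algebra of contact}\label{s:arcs}

We recall the definition of $r_{X,\varphi}$ from \cite[5.5--5.8]{BEP2} and then
compute it. The definition is made in the neighborhood \ref{setting}. An arc
with center $\xi$ lifts to that neighborhood after a finite extension of $K$,
and neither its order nor its Nash multiplicity sequence changes.

\begin{Par}\label{graph}{\bf The graph of an arc.}
Let $\varphi:B\to K[[t]]$ be an arc with center $\xi$. Let
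$V_0=V\times_k\Spec K[[t]]$, let $C_0\simeq\Spec K[[t]]$ be the graph of
$\varphi$ in $V_0$, and let $\G_0$ be the pull-back of $\G$. We consider
sequences
\begin{equation}\label{seq}
(V_0,C_0,\G_0)\longleftarrow(V_1,C_1,\G_1)\longleftarrow
(V_2,C_2,\G_2)\longleftarrow\cdots
\end{equation}
in which each step is either a smooth morphism or the blow up of a regular
center contained in $C_i\cap\Sing\G_i$. Here $\G_{i+1}$ is the transform of
$\G_i$, and $C_{i+1}$ is the inverse image of $C_i$ in the first case and its
strict transform in the second. Since $\G$ represents the multiplicity,
$C_i\cap\Sing\G_i$ is also the set of points of $C_i$ where the transform of
$X\times_k\Spec K[[t]]$ has multiplicity $m$. Both descriptions appear in the
definition in \cite{BEP2}, and our proof uses only the first.
\end{Par}

\begin{Def}
An \emph{algebra of contact} of $\varphi$ with $\Mm$ is a finitely generated
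Rees algebra $\HH$ on $C_0$ whose transforms $\HH_i$ on $C_i$ satisfy
\[
\Sing\HH_i=C_i\cap\Sing\G_i
\]
along every sequence (\ref{seq}). The \emph{order of contact} $r_{X,\varphi}$ is
the order of $\HH$ at the closed point of $C_0$.
\end{Def}

The number $r_{X,\varphi}$ does not depend on $\HH$, by Hironaka's trick
\cite[\S7]{EV}. (If $\HH$ has order $r$, multiply by an affine line and blow up
$n$ successive points along that line. The last exceptional curve can then serve
as a center exactly $\lfloor n(r-1)\rfloor$ times. These numbers determine $r$.)

\begin{Prop}\label{contact}
The algebra $\varphi(\G)$ is an algebra of contact. In particular,
\[
r_{X,\varphi}=\ord_t\varphi(\G).
\]
\end{Prop}

\begin{proof}
Given a sequence (\ref{seq}), let $\HH_i$ be the restriction of $\G_i$ to $C_i$.
Then $\HH_0=\varphi(\G)$. Restriction does not lower orders, so
$C_i\cap\Sing\G_i\subset\Sing\HH_i$. The exceptional ideal of a blow up of $V_i$
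restricts to that of $C_i$, so $\HH_{i+1}$ is the transform of $\HH_i$. The
reverse inclusion $\Sing\HH_i\subset\Sing\G_i$ is immediate from the following
property, which we check by induction on $i$.

\begin{quote}
$(*)$ Locally on $C_i$, the completion of $\OO_{V_i}$ along $C_i$ can be written
as $\OO_{C_i}[[h]]$, where $h=(h_1,\dots,h_{d+e})$ are equations of $C_i$, so
that $\G_i$ has generators $gW^l$ whose expansions
$g=\sum_\alpha g_\alpha h^\alpha$ satisfy $g_\alpha W^{l-|\alpha|}\in\HH_i$ for
$|\alpha|<l$.
\end{quote}

For $i=0$, take \'etale coordinates $y_1,\dots,y_{d+e}$ on $V$ near $\xi$, with
Taylor operators $\partial^\alpha$, and put $h_j=y_j-\varphi(y_j)$. Taylor's
formula gives $g_\alpha=\varphi(\partial^\alpha g)$. So $(*)$ holds because $\G$
is differential.

If $V_{i+1}\to V_i$ is smooth, then so is $C_{i+1}\to C_i$. By the infinitesimal
lifting property, $\OO_{C_{i+1}}$ lifts to the new completion as an
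$\OO_{C_i}$-algebra. That completion is then $\OO_{C_{i+1}}[[h]]$, and the
expansions are unchanged.

If $V_{i+1}\to V_i$ is a blow up, its center has ideal
$\langle z_1,\dots,z_s,h\rangle$ with $z_j\in\OO_{C_i}$, and $C_{i+1}$ is
covered by the charts of the $z_j$. In the chart of $z=z_j$ the completion is
$\OO_{C_{i+1}}[[h']]$, where $h=zh'$, and the transform of $g$ is
\[
\frac{g}{z^l}=\sum_\alpha\frac{g_\alpha}{z^{l-|\alpha|}}\,h'^{\,\alpha}.
\]
For $|\alpha|<l$, the coefficient of $h'^{\,\alpha}$ is the transform of
$g_\alpha$ in weight $l-|\alpha|$, as required.
\end{proof}

\begin{Rem}\label{persistence}
The Nash multiplicity sequence comes from blowing up the closed points of
$C_0,C_1,\dots$ in turn. Each such blow up lowers the order of $\HH_i$ by one.
So the first index $\rho_{X,\varphi}$ at which the multiplicity drops is
$\lfloor r_{X,\varphi}\rfloor$. If $\varphi_n$ is obtained from $\varphi$ by
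substituting $t^n$ for $t$, then $r_{X,\varphi_n}=n\,r_{X,\varphi}$. This
recovers the formula $r_{X,\varphi}=\lim_n\rho_{X,\varphi_n}/n$ of
\cite{BEP1,BEP2}, which shows that $r_{X,\varphi}$ depends only on $X$ and
$\varphi$.
\end{Rem}

\section{Hironaka's order function in terms of arcs}\label{s:main}

\begin{Thm}\label{main}
Let $X$ be a variety of dimension $d$ over a perfect field, with maximum
multiplicity $m>1$, and let $\xi$ be any point of $\Mm$. Then
\[
\inf\Phi_{X,\xi}=\min\Phi_{X,\xi}=\ord^{(d)}_\xi(X).
\]
\end{Thm}

\begin{Rem}
The condition $m>1$ is implicit in \cite{BEP2}. For $m=1$ every arc lies in
$\Mm$, and $\Phi_{X,\xi}$ is empty.
\end{Rem}

\begin{Par}\emph{Proof of Theorem \ref{main}.}
We work in the setting \ref{setting}, and put
$\delta=\ord^{(d)}_\xi(X)=\ord_\eta(\G\cap S[W])$.

\smallskip
\emph{The lower bound.} Let $\varphi$ be an arc with center $\xi$. For $c\in S$
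we have $\nu_t(\varphi(c))\geq\nu_t(\varphi)\,\nu_\eta(c)$, because
$\mathfrak m_\eta$ maps into $\mathfrak m_\xi$. By Proposition \ref{contact} and
Corollary \ref{compare},
\[
r_{X,\varphi}=\ord_t\varphi(\G)=\ord_t\varphi(\G\cap S[W])
\geq\nu_t(\varphi)\,\delta .
\]
Thus every element of $\Phi_{X,\xi}$ is at least $\delta$.

\smallskip
\emph{An arc that attains it.} The primes of $B$ lying over $0\subset S$ are
minimal, so they have multiplicity one. In particular $\eta$ is not the generic
point of $\Spec S$, and $\nu_\eta$ is a nontrivial discrete valuation of the
fraction field of $S$. Choose a prime $\mathfrak q\subset B$ over $0$. Extend
$\nu_\eta$ to the fraction field of $B/\mathfrak q$, which is a finite
extension. We obtain a discrete valuation ring. It contains $B/\mathfrak q$,
since $B$ is integral over $S$. As $k$ is perfect, its completion is
$k$-isomorphic to some $K[[t]]$ by Cohen's theorem \cite[Theorem 28.3]{Mat}.
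This gives an arc $\varphi:B\to K[[t]]$ whose generic point $\mathfrak q$ is not
in $\Mm$, and an integer $q\geq1$ with
\begin{equation}\label{ram}
\nu_t(\varphi(c))=q\,\nu_\eta(c)\qquad\text{for all }c\in S.
\end{equation}
By Corollary \ref{compare}, for every differential Rees algebra $\A\supset\G$
over $R$,
\begin{equation}\label{both}
\ord_t\varphi(\A)=q\,\ord_\eta(\A\cap S[W]).
\end{equation}

Apply this first to
\[
\M=\bigoplus_{l\geq0}\{g\in R:\nu_\xi(g)\geq l\}\,W^l ,
\]
where $\nu_\xi$ is the order in $\OO_{V,\xi}$. This algebra is differential by
the Leibniz rule, and it contains $\G$ because $\xi\in\Sing\G$. Since
$V\to\Spec S$ is smooth, $\nu_\xi$ restricts to $\nu_\eta$ on $S$. So
$\ord_\eta(\M\cap S[W])=1$, and (\ref{both}) shows that
$\nu_t(\varphi(g))\geq q$ for every $g$ in the prime ideal of $\xi$. The prime
of $B$ defining the center of $\varphi$ therefore contains that of $\xi$. Both
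lie over $\eta$, by (\ref{ram}), and $S\subset B$ is finite, so they are equal.
Thus $\varphi$ has center $\xi$, and $\nu_t(\varphi)\geq q$. By (\ref{ram})
again, $\nu_t(\varphi)=q$.

Now apply (\ref{both}) to $\A=\G$. With Proposition \ref{contact} it gives
$r_{X,\varphi}=q\delta$. Hence $\bar r_{X,\varphi}=\delta$. \qed
\end{Par}

\begin{Ex}
Let $k$ have characteristic $p>0$, let $S=k[y,z]$, and let $X$ be the surface
defined by $f=x^p-y^pz$. Its projection to $\Spec S$ is purely inseparable. The
algebra $\G$ is generated by $fW^j$ for $j\leq p$ and $y^pW^j$ for $j\leq p-1$,
and $\Mm$ is the line $x=y=0$. For an arc centered on this line, Proposition
\ref{contact} gives
\[
r_{X,\varphi}=\frac{p}{p-1}\,\nu_t(\varphi(y)).
\]
Let $\xi$ be the origin. The construction in the proof gives the arc
\[
(x,y,z)\mapsto(s\,t^{p+1},\ t^p,\ s^pt^p),\qquad K=k(s),
\]
with $q=p$. Hence $\ord^{(2)}_\xi(X)=p/(p-1)$. Other arcs can have arbitrarily
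large normalized contact: for $n\geq p$, the arc $(t^{n+1},t^n,t^p)$ has
$\bar r_{X,\varphi}=n/(p-1)$.
\end{Ex}

\end{document}
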